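\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}
\newtheorem{subsec}[theorem]{}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{table}{section}

\newenvironment{myeq}{\stepcounter{theorem}\begin{equation}\tag{\thetheorem}}{\end{equation}}
\newenvironment{mysubsection}[1]{\begin{subsec}\textbf{#1.}}{\end{subsec}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
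\newcommand{\bS}{\mathbb{S}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\uZ}{\underline{\mathbb{Z}}}
\newcommand{\uH}{\underline{H}}
\newcommand{\uE}{\underline{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\Mix}{\mathsf{Mix}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Equivariant cohomology for Abelian groups]{Equivariant cohomology with constant coefficients for Abelian groups}
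\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $RO(G)$-graded cohomology of a point with constant integer coefficients for every Abelian group $G$ of odd order whose $p$-rank is less than $p$ at each prime $p$. It is the cohomology of line bundles on a fibre of an explicit blow-up of affine space over $\Z$. For $C_p\times C_p$ this gives closed formulas in all gradings. We also compute the integral Bredon homology of every complex representation sphere of every finite Abelian group.
\end{abstract}

\maketitle

\section{Introduction}
Computations in ordinary equivariant cohomology start from the $RO(G)$-graded coefficients $\uH^\bigstar_G(S^0;\uZ)$. For $C_p$ these go back to Stong and Lewis \cite{Lew88}, and for $C_{p^2}$ to Zeng \cite{Zen17}. Basu and Ghosh \cite{BG21} found an inductive formula for $C_{p^n}$ in a range of gradings, exhibited non-split Mackey functors outside this range, and drew attention to the lack of results for Abelian groups in general. The cyclic case was studied further in \cite{AMR21}, \cite{BD24}, \cite{DH26}, and Zhang \cite{Zha26} has recently completed it.

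For non-cyclic Abelian groups, the work known to us concerns elementary Abelian groups. It deals mostly with mod $p$ coefficients, and with the geometric fixed points or the \emph{positive cone}, that is, the homology of actual representation spheres (see \cite{HK17}, \cite{HK20}, \cite{Kri20}, \cite{HS24}). For $C_p\times C_p$, Ghosh and Kumar \cite{GK26} describe the whole mod $p$ ring if $p=2$, and its polynomial part if $p$ is odd.

This paper treats integer coefficients over a general finite Abelian group $G=\langle g_1\rangle\times\cdots\times\langle g_r\rangle$, $r\ge1$. Let $\lambda_1,\dots,\lambda_n$ be one-dimensional complex representations, and consider the gradings
\[
\alpha=j+m_1\lambda_1+\cdots+m_n\lambda_n,\qquad j\in\Z,\quad m\in\Z^n .
\]
If $|G|$ is odd, a suitable list of $\lambda_i$ gives all of $RO(G)$. Let $\nu_i$ be the order of the character of $\lambda_i$, and choose integers $c_{ik}$ such that $g_k$ acts on $\lambda_i$ by $\exp(2\pi\sqrt{-1}\,c_{ik}/\nu_i)$. Put
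\[
A=\Z[y_1,\dots,y_r],\qquad \ell_i=\sum_kc_{ik}y_k,\qquad J_i=(\nu_i,\ell_i)\subseteq A .
\]
Let $Y\to\Spec A$ be the blow-up of $J_1\cdots J_n$, with its line bundles $\cO(m)=\prod_i(J_i\cO_Y)^{m_i}$. Let $X$ be the derived fibre of $Y$ over $y_1=\cdots=y_r=0$. This means that
\[
H^q(X,\cO(m)):=\bH^q(Y,\cK\otimes_A\cO(m)),
\]
where $\cK$ is the Koszul complex on $y_1,\dots,y_r$, placed in degrees $-r,\dots,0$. These groups are graded by a \emph{weight} $w$, for which the $y_k$ and the Koszul generators have weight $1$. Write $r_p$ for the $p$-rank of $G$.

\begin{thma}
Suppose that $r_p<p$ for every prime $p$. Then for all $\alpha$,
\[
H^\alpha_G(S^0;\uZ)\;\cong\;\bigoplus_{q+2w=|\alpha|}H^q(X,\cO(m))_w .
\]
This extends to an isomorphism of Mackey functors, with the right side given in Definition \ref{algmack}. If $3r_p<2p$ for every $p$, it is also an isomorphism of rings. (see Theorems \ref{blowup} and \ref{main})
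\end{thma}

For an arbitrary finite Abelian group, the right side is the $E_2$-page of a multiplicative spectral sequence converging to the left side. Over the positive cone we prove that it collapses with no condition on the rank, and we find the groups explicitly.

\begin{thmb}
Let $G$ be any finite Abelian group and $V=\lambda_1\oplus\cdots\oplus\lambda_n$. Then
\[
\widetilde H^G_t(S^V;\uZ)\;\cong\;\bigoplus_{2w-s=2n-t}\Tor^A_s(J_1\cdots J_n,\Z)_w .
\]
This is $\Z$ for $t=2n$ and is finite otherwise, and its $p$-torsion is that for the Sylow $p$-subgroup. Denote the torsion subgroup by $\cT_t(G,V)$. If $G$ is a $p$-group, order the summands so that $\nu_n$ is the largest of the $\nu_i$, and write $V=V'\oplus\lambda_n$, $K=\ker\lambda_n$. Then
\[
\cT_t(G,V)\cong\cT_t(G,V')\oplus\cT_{t-1}(K,V')\oplus\cT_{t-2}(K,V')\oplus
\begin{cases}\Z/\nu_n&\text{if }t=2n-2\\0&\text{otherwise.}\end{cases}
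\]
\end{thmb}

We also find all the relations among Euler classes and orientation classes. For cyclic groups these are in \cite{HHR17} and \cite{BD24}, and the mod $2$ analogue for elementary Abelian $2$-groups is due to Hausmann and Schwede \cite{HS24}.

\begin{thmc}
Let $G$ be a finite Abelian group or a torus. The subring of $H^\bigstar_G(S^0;\uZ)$ generated by the $a_{\lambda_i}$ and $u_{\lambda_i}$ is the polynomial ring on these classes modulo the relations
\[
\sum_{i\in I}c_i\,a_{\lambda_i}\prod_{k\in I\setminus i}u_{\lambda_k}=0
\qquad\text{whenever }\bigotimes_{i\in I}\lambda_i^{\otimes c_i}\text{ is trivial},
\]
where $I\subseteq\{1,\dots,n\}$ and $c_i\in\Z$. For a torus, this subring is an integral domain and contains every class in the gradings with all $m_i\geq0$.
\end{thmc}

Finally, we carry out the computation of Theorem A for the first non-cyclic groups.

\begin{thmd}
Let $G=C_p\times C_p$ with $p$ odd. For every $\alpha\in RO(G)$, the torsion in $H^\alpha_G(S^0;\uZ)$ is annihilated by $p$, and its rank is an explicit piecewise linear function of the fixed point dimensions of $\alpha$, for each parity of $|\alpha|$. (see Table \ref{cpcp})
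\end{thmd}

We do not prove a collapse outside the positive cone when some $r_p\ge p$, and we do not treat the real sign representations of groups of even order. Some bound on the rank is necessary for the ring statement (Remark \ref{klein}).

Several ideas come from earlier work. In gradings $j-V$, our spectral sequence is the orbit spectral sequence of the toric variety $V/G$ (see \cite{Tot14}, \cite{BFMH06}). The use of power maps to separate weights on toric varieties is due to Totaro \cite{Tot14}, and was applied to torsion by Weber \cite{Web05}. Our inductions on the number of characters are modelled on those of Hughes and Swartz \cite{HuS12} and of \cite{HS24}. The open sets on which either $a_\lambda$ or $u_\lambda$ is invertible are used by Balmer and Gallauer \cite{BaG25}. Over a field, the equations in Theorem C were studied by Ardila and Boocher \cite{AB16}.

\begin{mysubsection}{Organization}
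Section \ref{eqcoh} fixes conventions and sets up the spectral sequence. Section \ref{mixed} is algebraic: it constructs certain $\uZ$-modules and identifies them with the cohomology of $X$. Theorem A is proved in Section \ref{smallrank}, Theorems B and C in Section \ref{poscone}, and Theorem D in Section \ref{example}.
\end{mysubsection}

\begin{notation}
The group $G$ is compact Abelian Lie, and subgroups are closed. The list $\lambda_1,\dots,\lambda_n$ may have repetitions, and a grading $\alpha$ is formally a pair $(j,m)$. We write $\ov n=\{1,\dots,n\}$, $|m|=\sum m_i$ and $|\alpha|=j+2|m|$. The character of $\lambda_i$ is $\chi_i$, and character groups are written additively. The $\chi_i$ define a homomorphism from $G$ to $T^n=(S^1)^n$. The coefficients $\uZ$ are usually omitted.
\end{notation}

\section{Equivariant cohomology}\label{eqcoh}

Let $H\uZ$ be the Eilenberg--MacLane ring spectrum of the constant Mackey functor, so that $H^\alpha_H(S^0)=\pi_0^H(S^\alpha\wedge H\uZ)$ for $H\le G$. We need two standard facts (see \cite{LMM81}, \cite{May96}). For a $G$-CW complex $Z$ and $j\in\Z$,
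\begin{myeq}\label{orbit}
H^j_H(Z_+)\cong H^j(Z/H;\Z),
\end{myeq}
and restriction is pullback along the projection of orbit spaces. If $G$ is finite and $Z$ is based, then homology is computed by invariant singular chains,
\begin{myeq}\label{invchains}
\pi_*^H(Z\wedge H\uZ)\cong H_*\big(\widetilde C_*(Z)^H\big),
\end{myeq}
and restriction is induced by inclusion.

The Euler class $a_{\lambda}\in H^{\lambda}_G(S^0)$ comes from the inclusion $S^0\subset S^\lambda$. The orientation class $u_\lambda\in H_G^{\lambda-2}(S^0)$ is the unique class that restricts to the complex orientation of $S^2$.

\begin{mysubsection}{Filtered spheres}
We work in the symmetric monoidal $\infty$-category of increasingly filtered $T^n$-spectra, and restrict along $G\to T^n$. Let $\bS_i$ be $S^{\lambda_i}$, with $S^0$ in filtration $0$ and the whole sphere in filtration $1$. Thus $\gr_0\bS_i=S^0$ and $\gr_1\bS_i=\Sigma S(\lambda_i)_+$. Let $\bS_{-i}$ be its dual.

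A \emph{word} $\omega$ is a finite sequence of letters $\pm i$ with $i\in\ov n$. Its degree $m\in\Z^n$ counts the letters with signs. The smash product $\bS(\omega)$ of the corresponding $\bS_{\pm i}$ is a finite filtration of $S^{\sum m_i\lambda_i}$. We call a map $\bS(\omega)\to\bS(\omega')$ \emph{structural} if it is composed of permutations of the factors and evaluations $\bS_{-i}\wedge\bS_i\to S^0$. The product in $H^\bigstar_G(S^0)$ is given by choosing a shortest word of each degree, concatenating, and applying a structural map. The choices do not matter, because the twist of $S^\lambda\wedge S^\lambda$ is equivariantly homotopic to the identity (see \cite{Dug14}).
\end{mysubsection}

For $H\le G$, the filtration of $\bS(\omega)$ gives a spectral sequence, which we index as
\begin{myeq}\label{ss}
\begin{gathered}
E_1^{q,w}=\pi_t^H(\gr_f\bS(\omega)\wedge H\uZ)\Longrightarrow H^\alpha_H(S^0),\\
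q=t-2f,\qquad w=|m|+f-t,\qquad\alpha=\textstyle\sum m_i\lambda_i-t.
\end{gathered}
\end{myeq}
Then $|\alpha|=q+2w$, the filtration of the abutment increases with $w$, and
\[
d_k\colon E_k^{q,w}\longrightarrow E_k^{q+2k-1,\;w-k+1}.
\]
Concatenation of words gives pairings of spectral sequences, and structural maps give maps of spectral sequences. For finite $G$, \eqref{ss} is a spectral sequence of Mackey functors. The Weyl group actions are trivial on each page and on the abutment, since $G$ acts on $\bS(\omega)$ through the connected group $T^n$, and acts trivially on $\uZ$.

\section{Mixed complexes \& the $\uZ$-modules they define}\label{mixed}

In this section, we construct the algebraic objects that will appear on the $E_1$ and $E_2$-pages of \eqref{ss}, and relate them to the blow-up $Y$.

\begin{defn}
A \emph{mixed complex} is a bigraded free Abelian group $\sM=\bigoplus\sM^{q,w}$ with operators $d$ of bidegree $(1,0)$ and $\iota_1,\dots,\iota_n$ of bidegree $(1,-1)$, which square to zero and anticommute. On a tensor product the operators act as derivations, with signs governed by $q$. Homotopies are required to anticommute with the $\iota_i$. The resulting homotopy category $\Mix$ is triangulated and symmetric monoidal, with unit $\Z$.

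For $H\le G$, let $N_H\subseteq\R^n$ be the preimage of the image of $H$ in $T^n=\R^n/\Z^n$. For $v\in\R^n$ put $\iota_v=\sum v_i\iota_i$, acting on $\sM\otimes\R$. Define
\[
\sM^H=\{x\in\sM\mid \iota_{v_1}\cdots\iota_{v_k}x\in\sM\text{ for all }k\text{ and all }v_1,\dots,v_k\in N_H\}.
\]
\end{defn}

The group $\sM^H$ is a subcomplex for $d$, and it is preserved by maps and homotopies. So $H^*(\sM^H)$ is a functor on $\Mix$. Since $\iota_v$ is a derivation, there is a natural pairing $\sM_1^H\otimes\sM_2^H\to(\sM_1\otimes\sM_2)^H$.

If $K\le H$ are finite, then $N_K\subseteq N_H$ are lattices whose index divides $[H:K]$. Hence $[H:K]\Lambda(N_H)\subseteq\Lambda(N_K)$, and so
\begin{myeq}\label{index}
[H:K]\,\sM^K\subseteq\sM^H\subseteq\sM^K .
\end{myeq}
For finite $G$, this makes $H\mapsto\sM^H$ a complex of $\uZ$-modules. Restriction is inclusion, transfer is multiplication by the index, and the Weyl actions are trivial.

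Let $I$ be a finite set mapping to $\ov n$, and write $\chi_i$ also for the character attached to $i\in I$. Put
\[
L_I^H=\Big\{c\in\Z^I\;\Big|\;\sum c_i\chi_i|_H=0\Big\}.
\]

\begin{lemma}\label{exterior}
Let $\iota_v$ act on $\Lambda(\Z^I)$ by contraction with the image of $v$ in $\R^I$. Then $\Lambda(\Z^I)^H=\Lambda(L_I^H)$.
\end{lemma}
\begin{proof}
Contractions with integral vectors preserve $\Lambda(\Z^I)$. So we may replace the image of $N_H$ by its sum $N$ with $\Z^I$. By Pontryagin duality, $N$ consists of the vectors that pair integrally with $L^H_I$. Choose a basis $\epsilon_k$ of $\Z^I$ such that $L_I^H$ has a basis $b_1\epsilon_1,\dots,b_s\epsilon_s$. In the dual basis, $N=\bigoplus_{k\le s}b_k^{-1}\Z\oplus\R^{|I|-s}$. The condition on an element $\sum_J x_J\epsilon_J$ is therefore that $x_J=0$ unless $J\subseteq\ov s$, and that $\prod_{k\in J}b_k$ divides $x_J$ in that case.
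\end{proof}

\begin{mysubsection}{The algebras $D$ and $\check D$}
Let $P=\Z[a_1,u_1,\dots,a_n,u_n]$ be the multihomogeneous coordinate ring of $(\PP^1_\Z)^n$, and let
\[
D=P\otimes\Lambda(e_1,\dots,e_n),\qquad de_i=a_i,\qquad\iota_ie_k=\delta_{ik}u_i ,
\]
where $d$ and $\iota_i$ are $P$-linear derivations. The bidegrees $(q,w)$ of $a_i$, $u_i$, $e_i$ are $(0,1)$, $(0,0)$, $(-1,1)$. There is a further $\Z^n$-grading, in which all three have degree the $i$-th unit vector $\mathbf 1_i$. Each graded piece $D_m$ is a mixed complex.

Regard $\epsilon_i=e_i/u_i$ as the standard basis of $\Z^n$, so that $\iota_i$ is a contraction. Lemma \ref{exterior} gives
\begin{myeq}\label{DH}
D^H=\bigoplus_{k,l\in\mathbb N^n}a^ku^l\,\Lambda(L^H_{\supp l}),\qquad d=\sum_i\frac{a_i}{u_i}\,\iota_i .
\end{myeq}

Let $\check P$ be the tensor product over $i$ of the \v Cech complexes
\[
\Z[a_i^{\pm1},u_i]\oplus\Z[a_i,u_i^{\pm1}]\longrightarrow\Z[a_i^{\pm1},u_i^{\pm1}],
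\]
placed in degrees $q=0,1$, with the usual cup product. It is a bounded complex of flat $P$-modules. The functor $\check P\otimes_P-$ computes sheaf cohomology on $(\PP^1_\Z)^n$ in all twists, together with its products. Put $\check D=\check P\otimes_PD$. Applying Lemma \ref{exterior} to each localization of $D$ shows that $\check D^H=\check P\otimes_PD^H$.
\end{mysubsection}

\begin{defn}\label{algmack}
Put $\uE^{q,w}(m)(G/H)=H^{q}(\check D^H_m)_w$. For finite $G$, these form a graded Green functor. The restrictions and transfers are those of \eqref{index}, and the product is that of $\check D$.
\end{defn}

We now compare $\check D$ with finite complexes. Let $C_i=D_{\mathbf 1_i}=\Z\{a_i,e_i,u_i\}$, and let $C_{-i}$ be its dual. For a word $\omega$, let $C(\omega)$ be the tensor product of the corresponding $C_{\pm i}$, and define structural maps as before. The cohomology of $C(\omega)$ is $\Z$, with a preferred generator given by the $u_i$ and their duals.

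Multiplication by $e_i/a_i$ contracts the underlying complex of $D[a_i^{-1}]$. So the projection $\check D\to D[(u_1\cdots u_n)^{-1}]$ is a multiplicative quasi-isomorphism, and the cohomology of $\check D_m$ is $\Z\{u^m\}$. We call all these generators \emph{orientations}.

\begin{prop}\label{words}
For a word $\omega$ of degree $m$, there is a unique orientation preserving map $C(\omega)\to\check D_m$ in $\Mix$, and it is an isomorphism. These maps commute with structural maps, and take concatenation to the product of $\check D$. If all $m_i\geq0$, then $D_m\to\check D_m$ is also an isomorphism in $\Mix$.
\end{prop}
\begin{proof}
First let $n=1$ and $C=C_1$. For $m\ge0$ the sequence
\[
0\to D_m\to D[a^{-1}]_m\oplus D[u^{-1}]_m\to D[(au)^{-1}]_m\to0
\]
is exact, as $\cO(m)$ and $\cO(m-1)$ have no $H^1$ on $\PP^1$. It splits over $\Lambda(\iota)$, because the last term is free over this algebra. So it is a triangle in $\Mix$, and $D_m\cong\check D_m$. In particular, $\check D_0\cong\Z$.

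We claim that multiplication $\check D_m\otimes C\to\check D_{m+1}$ is an isomorphism in $\Mix$ for all $m\in\Z$. It suffices to check this on the three localizations. Denote the basis of the factor $C$ by $a',e',u'$.

If $u$ is inverted, use the module basis
\[
u',\qquad e''=e'-(e/u)u',\qquad a''=a'-(a/u)u' .
\]
The summand on $u'$ maps isomorphically. The summand on $e'',a''$ is the kernel. It is contractible, since $de''=a''$ and $\iota e''=\iota a''=0$.

If $a$ is inverted, use the basis
\[
a',\qquad e''=e'-(e/a)a',\qquad u''=u'-(u/a)a' .
\]
Again the first summand maps isomorphically. Now $de''=0$ and $\iota e''=u''$, so the kernel is a shift of $D[a^{-1}]\otimes\Lambda(\iota)$. As $\Lambda(\iota)$ is a Hopf algebra, this is isomorphic to the module induced from the underlying complex of $D[a^{-1}]$, which is contractible. The claim follows.

Hence $C$ is invertible in $\Mix$, its inverse is its dual, and $\check D_m\cong C^{\otimes m}$. Taking tensor products, we find for every $n$ that $C(\omega)$ and $\check D_m$ are isomorphic invertible objects. The maps between them form the group $\operatorname{End}_{\Mix}(\Z)=\Z$, so they are detected on cohomology. All the compatibilities follow, since products and structural maps preserve orientations.
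\end{proof}

The next proposition is the source of the geometry.

\begin{prop}\label{torus}
Let $G$ be a torus with character lattice $F$. Then $H^q(D^G)=0$ for $q\ne0$, and the ring map
\[
H^0(D^G)\longrightarrow\Sym(F)[t_1,\dots,t_n],\qquad u_i\mapsto t_i,\quad a_i\mapsto\chi_it_i,
\]
is injective.
\end{prop}
\begin{proof}
Write $u_I=\prod_{i\in I}u_i$. By \eqref{DH}, for any $G$ the ring $H^0(D^G)$ is the quotient of $P$ by the elements
\begin{myeq}\label{reln}
d(u_Ic)=\sum_{i\in I}c_ia_iu_{I\setminus i},\qquad I\subseteq\ov n,\quad c\in L_I^G .
\end{myeq}
So the map is well defined.

We may localize at a prime $p$. Formula \eqref{DH} defines a complex $D(F)$ for any elements $\chi_i$ of any finitely generated free $\Z_{(p)}$-module $F$, with $L_I=\ker(\Z_{(p)}^I\to F)$. We show by induction on $|m|$, for all such data, that $H^*(D(F)_m)$ lies in degree $0$ and injects into $\Sym(F)$.

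Discard the indices with $m_i=0$, and replace $F$ by the span of the remaining $\chi_i$. If $F=0$, the complex is $D_m\otimes\Z_{(p)}$, whose cohomology is $\Z_{(p)}\{u^m\}$. Otherwise, by Nakayama's lemma, some $\chi_i$ is not in $pF$. Then $\ov F=F/\chi_i$ is free.

For $i\notin I$, forgetting the $i$-th coordinate is an isomorphism from $L_{I\cup i}$ for $F$ to $L_I$ for $\ov F$. It commutes with $\iota_k$ for $k\neq i$. Thus the terms of \eqref{DH} with $k_i=0$ form a quotient complex isomorphic to $D(\ov F)_{m'}$, where $m'=m-m_i\mathbf 1_i$. We obtain a short exact sequence
\[
0\to D(F)_{m-\mathbf 1_i}\xrightarrow{\;a_i\;}D(F)_m\to D(\ov F)_{m'}\to0 ,
\]
which maps to the short exact sequence
\[
0\to\Sym(F)\xrightarrow{\;\chi_i\;}\Sym(F)\to\Sym(\ov F)\to0 .
\]
The induction hypothesis for the outer terms gives the result for the middle one.
\end{proof}

\begin{theorem}\label{blowup}
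For finite $G$ there are isomorphisms
\[
\uE^{q,w}(m)(G/G)\cong H^q(X,\cO(m))_w,
\]
compatible with products. If all $m_i\geq0$, this group is $\Tor^A_{-q}(\prod J_i^{m_i},\Z)_w$.
\end{theorem}
\begin{proof}
Let $F$ be the lattice with basis $y_k/|g_k|$, and let $T$ be the torus with character lattice $F$. The quotient $F/\Z\{y_1,\dots,y_r\}$ is the character group of $G$, and $\ell_i/\nu_i\in F$ lifts $\chi_i$. Form $D^T$ for the $n+r$ characters
\[
\ell_1/\nu_1,\ \dots,\ \ell_n/\nu_n,\ y_1,\ \dots,\ y_r .
\]
Invert $u_{n+1},\dots,u_{n+r}$, and let $B$ be the part of degree zero in the last $r$ gradings. This is a differential graded algebra over $P\otimes A$, where $y_k$ acts as $a_{n+k}/u_{n+k}$.

For $I\subseteq\ov n$, forgetting the last $r$ coordinates identifies $L^T_{I\cup\{n+1,\dots,n+r\}}$ with $L^G_I$. So \eqref{DH} shows that $B=A\otimes D^G$, with differential $d+\sum y_k\iota_{n+k}$. In particular, $B$ is a bounded complex of free $A$-modules, and $B\otimes_A\Z=D^G$.

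By Proposition \ref{torus}, $H^*(B)$ is the subring of $\Sym(F)[t_1,\dots,t_n]$ generated by $A$, the $t_i$ and the $(\ell_i/\nu_i)t_i$. After replacing $t_i$ by $\nu_it_i$, this is the Rees algebra $R=A[J_1t_1,\dots,J_nt_n]$. We therefore have quasi-isomorphisms of differential graded $P$-algebras
\[
D^G\longleftarrow B\otimes_A\cK\longrightarrow R\otimes_A\cK ,
\]
which preserve all gradings. Together with Proposition \ref{words}, this proves the last statement.

The quotient $R$ of $P\otimes A$ defines a closed subscheme of $(\PP^1_A)^n$. This is the blow-up $Y$, and the $i$-th twisting sheaf restricts to $J_i\cO_Y$. Applying $\check P\otimes_P-$ to the quasi-isomorphisms proves the first statement.
\end{proof}

\begin{cor}\label{range}
Let $G$ be finite and $\rho=\max(r_p,1)$. Then $\uE^{q,w}(m)\otimes\Z_{(p)}=0$ unless $1-\rho\le q\le \rho$.
\end{cor}
\begin{proof}
By \eqref{index}, the $p$-local value at a subgroup $H$ equals that at its Sylow $p$-subgroup. The latter is a product of $\rho$ cyclic groups, some perhaps trivial. Apply Theorem \ref{blowup} to it.

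The scheme $Y$ is integral of dimension $\rho+1$, and is projective and birational over $\Spec A$. Its fibres therefore have dimension at most $\rho$, and coherent sheaves on $Y$ have no cohomology above degree $\rho$. This gives the upper bound. The first differential of $\cK\otimes_A\cO(m)$ is injective, because $Y$ is integral. This gives the lower bound.
\end{proof}

\begin{exam}
For $G=C_p$ and a faithful character, $Y$ is the surface $uy=pa$ in $\PP^1_{\Z[y]}$. So $X$ is the curve $pa=0$ in $\PP^1_\Z$. The twists $m\geq0$ give the ring $\Z[a,u]/(pa)$. The negative twists give the kernel and cokernel of $pa$ on $H^1(\PP^1_\Z,\cO(*))=\Z\{a^{-j}u^{-k}\mid j,k\ge1\}$. These are the familiar classes $[pu^{-k}]$ and $\Sigma^{-1}a^{-j}u^{-k}$.
\end{exam}

\section{Computations for groups of small $p$-rank}\label{smallrank}

We first identify the $E_2$-page of \eqref{ss}. We then use Corollary \ref{range} and power maps to rule out both differentials and extensions.

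\begin{prop}\label{E1}
Restriction to the trivial group identifies the complex $(E_1,d_1)$ of \eqref{ss} with $C(\omega)^H$. Consequently $E_2^{q,w}\cong\uE^{q,w}(m)(G/H)$. This is compatible with products and structural maps, and for finite $G$ with restrictions and transfers.
\end{prop}
\begin{proof}
Consider first the trivial subgroup. For a filtered $T^n$-spectrum $Z$, the homology $H_*(\gr Z;\Z)$ carries the differential $d_1$ and an action of $H_*(T^n)=\Lambda(\iota_1,\dots,\iota_n)$. By the K\"unneth theorem, this construction is symmetric monoidal on those $Z$ for which $H_*(\gr Z;\Z)$ is free.

For $Z=\bS_i$, a basis consists of the point $a_i=0$, the ray $e_i$ from $\infty$ to $0$, and the fundamental class $u_i$. We have $d_1e_i=a_i$. Rotating the ray sweeps out the sphere, so $\iota_ie_i=u_i$. Thus $\bS_i$ gives $C_i$, its dual gives $C_{-i}$, and $\bS(\omega)$ gives $C(\omega)$. This is compatible with products and structural maps.

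The circle $S(\lambda_i)$ has an invariant framing, so the dual of $S(\lambda_i)_+$ is $\Sigma^{-1}S(\lambda_i)_+$. It follows that $\gr\bS(\omega)$ is $T^n$-equivariantly a wedge of integer suspensions of the duals of $T^I_+$, where $I$ runs over the sets of positions in $\omega$. The corresponding summand of $C(\omega)$ is $H^*(T^I)=\Lambda(\Z^I)$. On it, $\iota_v$ acts by contraction, up to a sign that depends only on the degree.

By \eqref{orbit}, the corresponding summand for $H$ is $H^*(T^I/H)$. The quotient $T^I/H$ is a torus with character lattice $L_I^H$. So restriction is injective with image $\Lambda(L^H_I)$, which is $\Lambda(\Z^I)^H$ by Lemma \ref{exterior}.

Since restriction is injective, it determines $d_1$, the products and the structural maps. It also determines the transfers, because $\res^H_K\tr^H_K=[H:K]$ when the Weyl actions are trivial. The statement about $E_2$ now follows from Proposition \ref{words}.
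\end{proof}

\begin{prop}\label{adams}
Let $G$ be finite, and let $k>0$ be prime to $p|G|$. After localization at $p$, the spectral sequences \eqref{ss} and their abutments have an automorphism $\psi$ which acts on $E_1^{q,w}$ by $k^w$. It commutes with products, structural maps, restrictions and transfers.
\end{prop}
\begin{proof}
The automorphism $\phi(g)=g^k$ of $G$ preserves every subgroup, and $\phi^*H\uZ\simeq H\uZ$ as ring spectra. So there are natural multiplicative isomorphisms
\[
\phi^*\colon\pi^H_*(Z\wedge H\uZ)\to\pi_*^H(\phi^*Z\wedge H\uZ).
\]
They commute with restrictions and transfers, and they are the identity for the trivial subgroup.

The power map $z\mapsto z^k$ is a filtered $G$-map $\theta_i\colon\bS_i\to\phi^*\bS_i$. It is the identity on $\gr_0$. On each fixed point set of $S(\lambda_i)$, it is either a map of empty sets or a map of circles of degree $k$. Hence $\theta_i$ is a $p$-local equivalence of filtered $G$-spectra.

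Let $\theta_{-i}$ be the inverse of the dual of $\theta_i$. Let $\theta\colon\bS(\omega)\to\phi^*\bS(\omega)$ be the smash product of the $\theta_{\pm i}$. By construction, $\theta$ commutes with concatenation and with structural maps. Put
\[
\psi=k^{|m|}\,\theta_*^{-1}\phi^* .
\]
On $C_i$, the map $\theta_i$ fixes $a_i$ and $e_i$, and multiplies $u_i$ by $k$. So $\theta_*$ is $k^{|m|-w}$ in weight $w$ of $C(\omega)$, and $\psi$ is $k^w$ there. By Proposition \ref{E1}, the same holds for every subgroup.
\end{proof}

The following result, together with Theorem \ref{blowup}, proves Theorem A.

\begin{theorem}\label{main}
Let $G$ be a finite Abelian group. If $r_p<p$, then after localization at $p$ there are isomorphisms of Mackey functors
\[
\uH^\alpha_G(S^0)\cong\bigoplus_{q+2w=|\alpha|}\uE^{q,w}(m).
\]
If $3r_p<2p$, they are compatible with products. Each statement holds integrally if its hypothesis holds at all primes.
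\end{theorem}
\begin{proof}
Localize at $p$, and let $\rho=\max(r_p,1)$, so that $\rho<p$. Choose $k$ in Proposition \ref{adams} to be a primitive root modulo $p$.

Consider a differential $d_j$ with $j\ge2$. It raises $q$ by $2j-1$, so it vanishes for $j>\rho$ by Corollary \ref{range}. It also commutes with $\psi$, so $(k^{j-1}-1)d_j=0$. For $j\le\rho$ we have $0<j-1<p-1$, and then $k^{j-1}-1$ is a unit. Hence $E_2=E_\infty$.

Fix $\alpha$. The parity of $q$ is then fixed, so the weights that occur lie in a set $\Omega$ of $\rho\le p-1$ consecutive integers. The abutment is annihilated by $\prod_{w\in\Omega}(\psi-k^w)$, and these $k^w$ are distinct modulo $p$. So the abutment is the direct sum of the sub-Mackey functors $\ker(\psi-k^w)$, $w\in\Omega$. The one with index $w$ lies in the $w$-th step of the filtration and maps isomorphically onto $E_\infty^{q,w}$. This proves the first statement.

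Now assume $3r_p<2p$, so that also $3\rho<2p$. Let $x,x'$ lie in the summands with indices $(q,w)$ and $(q',w')$. Then $xx'$ has filtration at most $w+w'$, and $\psi(xx')=k^{w+w'}xx'$. So its components have indices
\[
\big(q+q'+2c(p-1),\ w+w'-c(p-1)\big),\qquad c\geq0 .
\]
For $c\geq1$ the first index is at least $2(1-\rho)+2(p-1)=2p-2\rho>\rho$, and the component vanishes. So $xx'$ lies in the summand with $c=0$, where it is the product computed on $E_\infty$.

Finally, suppose that the hypothesis holds at all primes. The groups $H_H^\alpha(S^0)$ are finitely generated, since the $E_1$-page is. By \eqref{index}, $E_2\otimes\Q$ is concentrated in $(q,w)=(0,0)$. So the projections onto weight $w$ constructed at the various primes have the same rationalization, and therefore come from a unique integral endomorphism. All the required properties of these endomorphisms can be checked one prime at a time.
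\end{proof}

\begin{rmk}\label{klein}
The ring statement fails for $G=C_2\times C_2$. Odd classes in $H^*(D^G)$ square to zero, since $D^G$ lies in an exterior algebra over $P$. On the other hand, let $V$ be a large multiple of a faithful complex representation. The multiplicative map to Borel cohomology then identifies $H^{V-\dim V+3}_G(S^0)$ with $H^3(BG;\Z)$. The generator of this group reduces to $x^2y+xy^2\in\F_2[x,y]$, so its square is not zero.
\end{rmk}

\section{Computations over the positive cone}\label{poscone}

In this section there is no restriction on the rank. In place of power maps, we use explicit invariant chains. Let $G$ be an Abelian $p$-group and $V=\lambda_1\oplus\cdots\oplus\lambda_n$. For the word $(1,\dots,n)$, the sphere $S^V$ is filtered by the number of non-zero coordinates. The $E_1$-page is $C(V)^G=D^G_{(1,\dots,1)}$. We write its elements as sums of
\[
[I,x]=u_I\,x\prod_{i\notin I}a_i,\qquad I\subseteq\ov n,\quad x\in\Lambda(L^G_I),
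\]
so that $d[I,x]=\sum_{i\in I}[I\setminus i,\iota_ix]$. Put $u_V=[\ov n,1]$. As $L^G_{I\setminus i}$ is a direct summand of $L_I^G$, for an integer $\mu$ we have
\begin{myeq}\label{divis}
d[I,x]\in\mu\,C(V)^G\iff\iota_ix\in\mu\,\Lambda(L_I^G)\text{ for all }i\in I.
\end{myeq}

\begin{defn}
An element $[I,x]$ is \emph{simple} if $x=c^1\wedge\cdots\wedge c^s$, where $c^1,\dots,c^s$ is part of a basis of $L^G_I$. Consider a finite list of pairs $(z,\mu)$, where $z$ is simple, $\mu>1$ divides $\max_i\nu_i$, and $dz=\mu z'$ for some $z'\in C(V)^G$. It defines a chain map
\[
\cE=\Z\oplus\bigoplus_{(z,\mu)}\big(\Z\xrightarrow{\mu}\Z\big)\longrightarrow C(V)^G,
\]
which sends the generators to $u_V$, $z$ and $z'$. We call the list a \emph{model} for $(G,V)$ if this map is a quasi-isomorphism.
\end{defn}

\begin{prop}\label{model}
Every pair $(G,V)$ has a model. The torsion in the cohomology of $C(V)^G$, graded by the degree $t$ of \eqref{ss}, satisfies the recursion of Theorem B.
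\end{prop}
\begin{proof}
We induct on $n$, for all $G$. If all the characters are trivial, the empty list is a model. Otherwise, let $\nu=\nu_n>1$ be the largest order, and let $V'$ and $K$ be as in Theorem B.

The group generated by the $\chi_i$ has exponent $\nu$, so it retracts onto $\langle\chi_n\rangle\cong\Z/\nu$. Say the retraction sends $\chi_i$ to $b_i\chi_n$, with $b_i\in\Z$. Let $I\subseteq\ov{n-1}$ and $c\in L_I^K$. Then $\sum c_i\chi_i$ lies in $\langle\chi_n\rangle$, so it equals $\sum b_ic_i\chi_n$. Hence $\sigma(c)=c-(\sum b_ic_i)\epsilon_n$ lies in $L^G_{I\cup n}$, and
\[
L^G_{I\cup n}=\sigma(L^K_I)\oplus\Z\{\nu\epsilon_n\}.
\]
Extend $\sigma$ to exterior algebras. It satisfies
\begin{myeq}\label{sigma}
\iota_i\sigma=\sigma\iota_i\quad(i<n),\qquad\iota_n\sigma=-\sum_{i<n}b_i\,\sigma\iota_i .
\end{myeq}
Define $\sigma[I,x]=[I\cup n,\sigma x]$ and $\tau[I,x]=[I\cup n,\sigma x\wedge\nu\epsilon_n]$. Both maps take simple elements to simple elements. They raise $t$ by $2$ and by $1$ respectively.

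The terms with $n\notin I$ form a subcomplex of $C(V)^G$, which we identify with $C(V')^G$. By \eqref{sigma}, $\sigma$ and $\tau$ give an isomorphism of complexes
\begin{myeq}\label{quot}
C(V')^K\oplus C(V')^K\xrightarrow{\ \cong\ }C(V)^G/C(V')^G .
\end{myeq}

Now form the list consisting of
\begin{enumerate}
\item the pairs in a model for $(G,V')$;
\item the pairs $(\sigma z,\mu)$ and $(\tau z,\mu)$, for $(z,\mu)$ in a model for $(K,V')$;
\item the pair $(\tau u_{V'},\nu)$.
\end{enumerate}
In (2), $d\sigma z$ is divisible by $\mu$ by \eqref{divis} and \eqref{sigma}. The same holds for $d\tau z$, since $\mu$ divides $\nu$ and
\[
\iota_n(\sigma x\wedge\nu\epsilon_n)=\iota_n\sigma x\wedge\nu\epsilon_n\pm\nu\,\sigma x .
\]
In (3), we have $d\tau u_{V'}=\nu[\ov{n-1},1]$.

Let $\cE'\subset\cE$ be spanned by the summands (1) and the target of the summand (3). It maps quasi-isomorphically to $C(V')^G$. Since $u_V=\sigma u_{V'}$, the map from $\cE/\cE'$ to the quotient in \eqref{quot} is the sum of two copies of the quasi-isomorphism for $(K,V')$. By the five lemma, the list is a model. The recursion is read off from (1)--(3).
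\end{proof}

The reason for insisting on simple elements is that they are represented by subgroups of tori.

\begin{lemma}\label{lift}
Let $z=[I,x]$ be simple, with $dz=\mu z'$ and $\mu\neq0$. Then there are $G$-invariant singular chains $\tilde z$ and $\tilde z'$ on $S^V$, of filtration $|I|$ and $|I|-1$, which represent $z$ and $z'$ on the $E_1$-page and satisfy $\partial\tilde z=\mu\tilde z'$.
\end{lemma}
\begin{proof}
Let $x=c^1\wedge\cdots\wedge c^s$ and $f=|I|$. View the $c^k$ as characters of $T^I$, and let $U\subseteq T^I$ be their common kernel. It contains the image of $G$. The quotient $U/G$ is connected, because the $c^k$ are part of a basis of the character lattice of $T^I/G$. For $J\subseteq I$, let $U_J$ be the projection of $U$ to $T^J$. Then $U_J/G$ is a subtorus of $T^J/G$.

Let $Z=U\cdot[0,\infty)^I\cup\{\infty\}\subseteq S^V$, with the induced filtration $Z_k$. The space $Z_k$ is obtained from $Z_{k-1}$ by attaching the spaces $U_J\times[0,\infty]^J$ with $|J|=k$. Write $h_*$ for the reduced homology theory \eqref{invchains} at the group $G$. Since all points of $U_J$ have the same isotropy group,
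\[
h_j(Z_k/Z_{k-1})=\bigoplus_{J\subseteq I,\ |J|=k}H_{j-k}(U_J/G;\Z).
\]
These groups are free. They map split injectively to $C(V)^G$, because a subtorus is a direct factor. They vanish for $j>k+\dim U$, and hence so does $h_j(Z_k)$.

Put $t=f+\dim U$. The invariant cycle $U$ is the preimage of a point under $(c^1,\dots,c^s)\colon T^I\to T^s$, so it is Poincar\'e dual to $\pm x$. Thus $z$ belongs to the summand $h_t(Z_f/Z_{f-1})$ of $C(V)^G$. As the inclusions are split, $z'$ belongs to $h_{t-1}(Z_{f-1}/Z_{f-2})$. Consider the exact sequence
\[
0\to h_{t-1}(Z_{f-1})\to h_{t-1}(Z_{f-1}/Z_{f-2})\to h_{t-2}(Z_{f-2}).
\]
The last group embeds in $h_{t-2}(Z_{f-2}/Z_{f-3})$, so it is torsion free. The element $\mu z'$ is the image of $\partial z\in h_{t-1}(Z_{f-1})$. Therefore $z'$ is also in the image, say of the class of a cycle $\tilde z'$, and $\partial z=\mu[\tilde z']$. Choose a chain representing $z$, and correct it by a chain on $Z_{f-1}$ to obtain $\partial\tilde z=\mu\tilde z'$.
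\end{proof}

\begin{theorem}\label{collapse}
Let $G$ be any finite Abelian group, and let $\omega$ be a word with positive letters. Then \eqref{ss} collapses at $E_2$, and its abutment is isomorphic to its $E_2$-page as a graded Abelian group.
\end{theorem}
\begin{proof}
As repetitions among the $\lambda_i$ are allowed, we may take $\omega=(1,\dots,n)$, and we may take $H=G$. By \eqref{index}, restriction to the Sylow $p$-subgroup is a $p$-local isomorphism of spectral sequences. So we may also assume that $G$ is a $p$-group.

Choose a model. Filter $\cE$ by placing $u_V$ in filtration $n$, and the generators $z=[I,x]$ and $z'$ in filtrations $|I|$ and $|I|-1$. The $E_1$-page of $\cE$ is $\cE$ itself, and its spectral sequence collapses at $E_2$. Lemma \ref{lift} and an invariant fundamental cycle of $S^V$ give a filtered chain map $\cE\to\widetilde C_*(S^V)^G$. On $E_1$ it is the map of the model, so it is an isomorphism from $E_2$ onwards. Both statements follow.
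\end{proof}

\begin{proof}[Proof of Theorems B and C]
Theorem B follows from Theorem \ref{collapse}, Theorem \ref{blowup} and Proposition \ref{model}.

For Theorem C, let all $m_i\geq0$. Then $E_2=H^*(D^G_m)$ lies in degrees $q\le0$. We have $E_2=E_\infty$, by Theorem \ref{collapse} if $G$ is finite, and by Proposition \ref{torus} if $G$ is a torus. The part $q=0$ is the lowest step of the filtration. It is therefore a subring of the abutment, isomorphic to $H^0(D^G)$, and $a_i,u_i$ correspond to $a_{\lambda_i},u_{\lambda_i}$. Its presentation is \eqref{reln}. For a torus, Proposition \ref{torus} shows that it is a domain and that the parts with $q\ne0$ vanish.
\end{proof}

\begin{exam}
Let $G$ have character group $\Z/p^2\oplus\Z/p$, and let $V$ have the characters $(0,1)$, $(1,1)$, $(1,0)$. Two steps of the recursion give the following groups $\widetilde H^G_t(S^V;\uZ)$.
\[
\begin{array}{c|c|c|c|c|c|c}
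t=0&1&2&3&4&5&6\\\hline
\Z/p&(\Z/p)^2&\Z/p^2\oplus(\Z/p)^2&\Z/p&\Z/p^2\oplus\Z/p&0&\Z
\end{array}
\]
\end{exam}

\section{The example of $C_p\times C_p$}\label{example}

Let $G=C_p\times C_p$ with $p$ odd, and let $K_1,\dots,K_{p+1}$ be its subgroups of order $p$. For $\alpha\in RO(G)$, put
\[
m_i=\tfrac12\big(|\alpha^{K_i}|-|\alpha^G|\big),\qquad M=\sum_im_i=\tfrac12\big(|\alpha|-|\alpha^G|\big).
\]
Write $x_+=\max(x,0)$. For integers $N$ and $w$, define
\[
\delta(N,w)=\begin{cases}
(w+1)_+-\sum_i(m_i-N+w)_+&\text{if }w\le N\\
(-w-1)_+-\sum_i(N-w-m_i)_+&\text{if }w>N.
\end{cases}
\]
With $\delta=\delta(N,w)$, define numbers $h^q=h^q(N,w)$ by
\[
(h^0,h^1,h^2)=\begin{cases}(\delta_+,\ (-\delta)_+,\ 0)&\text{if }w\le N\\(0,\ (-\delta)_+,\ \delta_+)&\text{if }w>N.\end{cases}
\]
Observe that $h^0=0$ for $w<0$, and $h^2=0$ for $w>-2$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|}
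\hline
$|\alpha|$&$H^\alpha_G(S^0;\uZ)$&$k$\\\hline\hline
$2w>0$&$(\Z/p)^k$&$h^0(M,w)+h^1(M-1,w-2)$\\\hline
$0$&$\Z\oplus(\Z/p)^k$&$h^1(M-1,-2)$\\\hline
$2w<0$&$(\Z/p)^k$&$h^2(M,w-1)+h^1(M-1,w-2)$\\\hline
$2w+1>0$&$(\Z/p)^k$&$h^1(M,w)+h^0(M-1,w-1)$\\\hline
$2w+1<0$&$(\Z/p)^k$&$h^1(M,w)+h^2(M-1,w-2)$\\\hline
\end{tabular}
\vspace{.2cm}
\caption{The groups $H^\alpha_{C_p\times C_p}(S^0;\uZ)$.}\label{cpcp}
\end{table}

\begin{theorem}\label{cpcpthm}
The groups $H^\alpha_{C_p\times C_p}(S^0;\uZ)$ are those listed in Table \ref{cpcp}.
\end{theorem}

The ideal $(p,\ell)$ of a non-trivial character depends only on its kernel. So in Theorem A we may use one ideal $J_i=(p,\ell_i)$ for each $K_i$, with the multiplicities $m_i$ above. By \eqref{index} there is no torsion prime to $p$, and we localize at $p$ from now on.

\begin{mysubsection}{A resolution of $Y$}
Blow up $\Spec A$ at $\fm=(p,y_1,y_2)$. The exceptional divisor is $\PP^2_{\F_p}$. Its coordinates $z_0,z_1,z_2$ are the classes of $p,y_1,y_2$, and have weights $0,1,1$. The strict transforms of the lines $V(J_i)$ are disjoint regular curves. They meet $\PP^2$ transversally at the collinear points $Q_i=\{z_0=\ell_i(z_1,z_2)=0\}$.

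Blow up these curves to obtain $\widetilde Y$, with exceptional divisors $E_i$. The preimage $W\subset\widetilde Y$ of $\PP^2$ is the blow-up of $\PP^2$ at the $Q_i$. We have
\[
\cI:=\fm\cO_{\widetilde Y}=\cO(-W),\qquad J_i\cO_{\widetilde Y}=\cO(-W-E_i).
\]
So $\widetilde Y$ is the blow-up of $\fm J_1\cdots J_{p+1}$, and there is a map $\pi\colon\widetilde Y\to Y$.
\end{mysubsection}

\begin{lemma}\label{rational}
$R\pi_*\cO_{\widetilde Y}=\cO_Y$. Hence $H^q(X,\cO(m))$ may be computed on $\widetilde Y$.
\end{lemma}
\begin{proof}
The map $\pi$ is the blow-up of $\fm\cO_Y=J_1\cO_Y+J_2\cO_Y$, which is locally generated by two elements. So $\widetilde Y$ is a closed subscheme of $\PP^1_Y$, locally on $Y$. The higher direct images of $\cO_{\widetilde Y}$ vanish, since it is a quotient of $\cO_{\PP^1_Y}$.

To prove $\pi_*\cO_{\widetilde Y}=\cO_Y$, it suffices to show that for $m\in\mathbb N^{p+1}$ the ideal
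\[
H^0(\widetilde Y,\cO(m))=\fm^M\cap\bigcap_iJ_i^{m_i}
\]
equals $J^m=\prod J_i^{m_i}$. We use a result of Conca and Herzog \cite[Lemma 3.2]{CH03}: ideals $I_1,\dots,I_d$ generated by linear forms over a field satisfy
\[
I_1\cdots I_d=\bigcap_{\emptyset\neq B\subseteq\ov d}\Big(\sum_{k\in B}I_k\Big)^{|B|}.
\]
In $\F_p[z_0,z_1,z_2]$, it gives
\[
\prod_i(z_0,\ell_i)^{m_i}=(z_0,z_1,z_2)^M\cap\bigcap_i(z_0,\ell_i)^{m_i}.
\]
Let $g=p^cg_0$ be an element of $\fm^M\cap\bigcap J_i^{m_i}$, homogeneous in $y_1,y_2$, with $g_0$ not divisible by $p$. The reduction $\ov g_0$ has degree at least $M-c$, and is divisible by each $\ell_i^{(m_i-c)_+}$. So $z_0^c\,\ov g_0(z_1,z_2)$ lies in the product ideal above. Lifting an expression for it in terms of the generators gives $g\in J^m+p^{c+1}A$. Repeating this, and using $p^M\in J^m$, we get $g\in J^m$.
\end{proof}

Let $\cL_N$ be the pullback of $\cO_{\PP^2}(N)$ to $W$, twisted by $-\sum m_i(E_i\cap W)$. Thus $(\cI^k\otimes\cO(m))|_W=\cL_{M+k}$.

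\begin{lemma}\label{surface}
$\dim_{\F_p}H^q(W,\cL_N)_w=h^q(N,w)$.
\end{lemma}
\begin{proof}
Choose a linear form $z$ in $z_1,z_2$ that does not vanish at $Q_i$. Then $\xi=z_0/z$ and $\eta=\ell_i/z$ are local coordinates at $Q_i$, of weights $-1$ and $0$. The bundle $\cO(N)$ is generated there by $z^N$, of weight $N$.

The direct image of $\cL_N$ on $\PP^2$ is the subsheaf of $\cO(N)$ vanishing to order $(m_i)_+$ at each $Q_i$. The first derived image is supported at the $Q_i$, and is spanned by classes $z^N\xi^{-j}\eta^{-k}$ with $j,k\geq1$. These have weights greater than $N$, and so do all the classes in $H^2(\PP^2,\cO(N))$.

So in a weight $w\le N$, the cohomology consists of the kernel and cokernel of the map from $H^0(\PP^2,\cO(N))_w$ to the jets at the $Q_i$. The source is $z_0^{N-w}$ times the space of binary forms of degree $w$. The map records the first $(m_i-N+w)_+$ Taylor coefficients of a form at $Q_i\in\PP^1$. This is interpolation on a line, which always has maximal rank. The formula for $w\le N$ follows.

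The group $H^2(\PP^2,\cO(-3))$ is spanned by $(z_0z_1z_2)^{-1}$, of weight $-2$. So Serre duality on $W$ exchanges the data
\[
(q,\,N,\,m_i,\,w)\quad\text{and}\quad(2-q,\,-3-N,\,-1-m_i,\,-2-w).
\]
This exchanges the ranges $w\le N$ and $w>N$, and also the two formulas for $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cpcpthm}]
We work on $\widetilde Y$, and write $\cK$ also for the pulled back Koszul complex. Consider the complexes
\[
\cK=[\cO\to\cO^2\to\cO],\qquad\cK'=[\cO\to\cO^2\to\cI],\qquad\cK''=[\cI^{-1}\to\cO^2\to\cI],
\]
all with the Koszul differentials on $y_1,y_2$. The terms in degrees $-2$ and $-1$ have their weights shifted by $2$ and $1$. As sections of $\cI$, the elements $y_1,y_2$ form a regular sequence. They cut out a copy $\Sigma$ of $\Spec\Z_{(p)}$, which meets $W$ in the point $[1:0:0]$. So $\cK''$ is a resolution of $\cI|_\Sigma$. It follows that $\cK$ has two cohomology sheaves, with
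\[
\cH^{-1}=\cI^{-1}/\cO,\qquad 0\to\cI|_\Sigma\to\cH^0\to\cO_W\to0 .
\]
Near $\Sigma$, the bundles $\cI$ and $\cO(m)$ are generated by powers of $p$. So the cohomology of $\cI(m)|_\Sigma$ is $\Z_{(p)}$, in degree $0$ and weight $0$. Hence $H^q(\cH^0(m))_w=H^q(\cL_M)_w$ unless $q=w=0$. Writing $\bH^q_w=H^q(X,\cO(m))_w$, we have the long exact sequence
\begin{myeq}\label{les}
\cdots\to H^{q+1}(\cL_{M-1})_{w-2}\to\bH^q_w\to H^q(\cH^0(m))_w\to H^{q+2}(\cL_{M-1})_{w-2}\to\cdots
\end{myeq}

\emph{The case $w\neq0$.} The only possible connecting map goes from $H^0(\cL_M)_w$ to $H^2(\cL_{M-1})_{w-2}$. Its source vanishes for $w<0$, and its target vanishes for $w>0$. So $\bH^q_w$ has length $h^q(M,w)+h^{q+1}(M-1,w-2)$. We claim that at most one of these two terms is non-zero, so that $\bH^q_w$ is annihilated by $p$. Only $q=0$ and $q=1$ need an argument. We use the following observation: for integers $x_i$ and $v\geq1$,
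\[
\sum(x_i)_+\le v\implies\sum(x_i-1)_+\le v-1 .
\]
If $h^0(M,w)>0$, then $1\le w\le M$. The observation for $v=w$ and $x_i=m_i-M+w$ gives $h^1(M-1,w-2)=0$. If $h^2(M-1,w-2)>0$, then $M+1<w\le-1$. The observation for $v=-w$ and $x_i=M+1-w-m_i$ gives $h^1(M,w)=0$. This proves the claim.

\emph{The case $w=0$.} By \eqref{les}, $\bH^q_0=0$ unless $q=0$ or $1$. The group $H^0(\cL_M)_0$ is either zero or spanned by $z_0^M$, which does not vanish at $[1:0:0]$. So an element of $H^0(\cH^0(m))_0$ that vanishes on $\Sigma$ also vanishes on $W$, and is then zero. It follows that $H^0(\cH^0(m))_0\cong\Z_{(p)}$, and \eqref{les} gives
\[
\bH^0_0\cong\Z_{(p)}\oplus H^1(\cL_{M-1})_{-2}.
\]

Next we show that $\bH^1_0\cong H^1(\cL_M)_0$. For this, the map $H^2(\cL_{M-1})_{-2}\to\bH^1_0$ has to vanish. Its source is zero unless $M\le-2$ and all $m_i\geq M+1$, so assume that these hold. The inclusion $\cK'\subset\cK$ is an isomorphism on $\cH^{-1}$, so the map factors through $\bH^1(\cK'(m))_0$. The complex $\cK'$ contains $\cI\cK''\simeq\cI^2|_\Sigma$, with quotient $[\cO_W^2\to\cI|_W]$. Therefore $\bH^1(\cK'(m))_0$ is built from subquotients of
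\[
H^1(\Sigma,\cI^2(m))_0,\qquad H^2(\cL_M)_{-1}^{\oplus2},\qquad H^1(\cL_{M+1})_0 .
\]
The first vanishes because $\Sigma$ is affine, and the second because $-1>-2$. The third has dimension $\sum(M+1-m_i)_+=0$.

By Theorem A, $H^\alpha_G(S^0)_{(p)}$ is $\bH^0_w\oplus\bH^2_{w-1}$ if $|\alpha|=2w$, and is $\bH^1_w\oplus\bH^{-1}_{w+1}$ if $|\alpha|=2w+1$. Substituting the values found above gives Table \ref{cpcp}.
\end{proof}

\begin{exam}
Let $\lambda_i$ have kernel $K_i$. For $\alpha=j+\lambda_1+\lambda_2+\lambda_3$, the table gives torsion of ranks $2,1,3,2,1$ at $|\alpha|=2,3,4,5,6$. This agrees with the recursion of Theorem B. For $\alpha=j+\lambda_1-2\lambda_2$, it gives one copy of $\Z/p$ at each of $|\alpha|=-1,0,1,2$. This agrees with the K\"unneth formula for the two factors of $G$.
\end{exam}

\end{document}
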